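\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Power-law phase in graphene nanoribbons with correlated disorder]
{Power-law phase of transport in armchair graphene nanoribbons with long-range correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landauer conductance $G$ of an armchair graphene nanoribbon between quantum wires is studied analytically for on-site disorder with spectrum $k^{-\alpha}$, $\alpha>2$, at any fixed width and disorder strength. Numerical work found that $G$ either stays finite or decays exponentially with the length $L$. We prove that there is a third phase and locate all three. Each realization of the disorder defines a number $m$, the least number of changes of subband needed to cross its potential landscape. The ribbon is a metal for $m=0$ and an exponential insulator for $m=\infty$. Otherwise $G$ decays algebraically, and $G=L^{-m(\alpha-2)+o(1)}$ for $2<\alpha\le3$. In a neutral metallic ribbon with $M\ge4$ atoms per column, this happens exactly when the largest modulus of the potential lies between $2$ and $1+2\cos[\pi/(2M+1)]$ in units of the hopping. The results hold in probability, with the gate voltage sampled in a window that shrinks to its nominal value.
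\end{abstract}

\maketitle

\section{Introduction}
Nanoribbons are natural conducting channels for graphene electronics, and disorder limits their conductance \cite{Novoselov,DasSarma}. Confinement splits the spectrum of an armchair graphene nanoribbon (AGR) into subbands, one of which is gapless for every third width \cite{Zheng}. Transport through a long AGR depends on scattering both within and between these subbands.

Uncorrelated disorder localizes electrons in one dimension \cite{Abrahams}. De Moura and Lyra found extended states in a chain whose site energies have a fixed variance and a spectrum $k^{-\alpha}$ with $\alpha>2$ \cite{dML}. The normalization makes the short-wavelength disorder vanish as the chain grows \cite{Kantelhardt,Russ}, and its contribution to $-\ln G$ scales as $L^{2-\alpha}$ \cite{Pires}. For $\alpha>2$ the chain has a single transition, which occurs when the potential pushes the Fermi level out of the band \cite{Shima,Zhao}. Multichannel wires have been treated for weak stationary correlated disorder \cite{Tessieri,Herrera}.

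Zhang \textit{et al} \cite{Zhang} put the de Moura--Lyra potential on an AGR between quantum wire (QW) contacts. Their transfer matrix calculations showed a transition, driven by the correlation or by the disorder strength, between a conductance of one quantum and exponential decay. The correlation-driven transition was later seen in larger samples \cite{Gao}. Power laws have been reported for Dirac fermions in a correlated superlattice \cite{Cheraghchi}. There the transverse momentum is conserved and the conductance is an average over angles of incidence.

In this paper we determine the phase diagram of the model of Ref.~\cite{Zhang} for $\alpha>2$. The main results are as follows. The metal survives as long as one subband is open along the whole ribbon, however many others open and close. Exponential decay sets in only when all subbands are closed at the same place. Between these two thresholds the conductance decays as a power of the length, with an exponent that is an integer multiple of $\alpha-2$ for $2<\alpha\le3$. This phase has no counterpart in the chain and, to our knowledge, has not been described before. Its mechanism is that an electron can bypass a barrier by changing subband, and each change has a golden-rule probability of order $L^{2-\alpha}$.

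The proof adapts several known tools. These are energy-averaged WKB estimates \cite{Deift,Christ}, Hilbert--Schmidt and quadratic-variation bounds for scattering series \cite{Young,Killip,Koch}, and decoupling for random polynomials \cite{Costello}.

Section 2 introduces the model, its subbands and the number $m$. Section 3 states the scaling of the conductance, discusses its dependence on the parameters and gives the proof. Section 4 is a summary.

\section{Structure and formalism}
We use the geometry of Ref.~\cite{Zhang}. The AGR has $L$ columns of $M$ atoms, and $N=LM$. Four columns form a cell, and $L$ is a multiple of four. With the hopping as the energy unit,
\begin{equation}
H=\sum_{\langle ij,i'j'\rangle}C^\dag_{ij}C_{i'j'}+\sum_{ij}(\epsilon_{ij}-\mu)C^\dag_{ij}C_{ij},
\end{equation}
\begin{equation}
\epsilon_{ij}=\frac{\delta}{Z_N}\sum_{k=1}^{N/2}k^{-\alpha/2}\cos\Big(\frac{2\pi kl}{N}+\phi_k\Big),\qquad l=(i-1)M+j.
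\end{equation}
The phases $\phi_k$ are independent and uniform. The factor $Z_N$ sets the variance in the sample to $\delta^2$. It depends on no phase except $\phi_{N/2}$, and $Z_N^2\to\zeta(\alpha)/2$.

Throughout, $M$, $\delta>0$, $\alpha>2$ and a nominal energy shift $\mu_0$ are fixed, and $L\to\infty$. The actual shift $\mu$ is uniform in $[\mu_0-y,\mu_0+y]$, where $y=1/\ln L$, and is independent of the phases. This lets us discard the rare gate voltages that hit a sharp resonance. The letters $c$ and $C$ denote positive constants independent of $L$.

\medskip\noindent\textit{Subbands.}
Atom $(i,j)$ lies on the dimer line $p=2j-1$ or $p=2j$, depending on $i$ modulo 4. The vectors
\[
e^i_n(j)=\frac{2}{\sqrt{2M+1}}\sin\frac{\pi np}{2M+1},\qquad n=1,\dots,M,
\]
form an orthonormal basis of column $i$, and $e^i_n(1)\ne0$. In this basis the clean AGR splits into $M$ chains \cite{Zheng}. Chain $n$ has alternating hoppings $t_n=2\cos[\pi n/(2M+1)]\in(0,2)$ and $1$. Its wave number per column $\kappa_n$ and its speed $v_n=|\rmd E/\rmd\kappa_n|$ obey
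\begin{equation}\label{disp}
E^2=1+t_n^2+2t_n\cos2\kappa_n,\qquad v_n^2=4-(E^2+1-t_n^2)^2/E^2 .
\end{equation}
The momentum per cell is $q_n=4\kappa_n$. The band is $\B_n=\{|1-t_n|<|E|<1+t_n\}$ if $t_n\ne1$. If $M\equiv1 \pmod 3$, one subband has $t_n=1$ and $\B_n=(-2,2)$. A subband is \emph{open} at $E$ if $E\in\B_n$, and \emph{closed} if $E\notin\overline{\B_n}$. At a band edge $q_n\equiv0$. Congruences of momenta are modulo $2\pi$.

\begin{lemma}\label{bands}
(i) Different subbands have different edges.
(ii) If $n\ne n'$ and $q_n\equiv\pm q_{n'}$ at $E\in\overline{\B_n}\cap\overline{\B_{n'}}$, then $v_n$ and $v_{n'}$ are nonzero and unequal.
(iii) On any energy interval, the derivatives $q_n'$ of the subbands open there are linearly independent.
\end{lemma}
\begin{proof}
Each $t_n$ is an algebraic integer with all conjugates in $(-2,2)$. If $t_n+t_{n'}=2$, all conjugates of $t_n-1$ lie in $(-1,1)$. Its norm then vanishes, so $t_n=t_{n'}=1$. Hence $t_n+t_{n'}\ne2$ for $n\ne n'$, which gives (i).

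By (\ref{disp}), $q_n\equiv\pm q_{n'}$ means $E^2=1\pm t_nt_{n'}$, and $v_n=v_{n'}$ means $2E^2+2=t_n^2+t_{n'}^2$. Together these would give $t_n+t_{n'}=2$. If one speed vanished, both momenta would be $\equiv0$ with $E\neq0$, and both speeds would vanish. This proves (ii).

For (iii), $q_n'=\pm4/v_n$ has a square-root branch point at $1+t_n$, where the other derivatives have none.
\end{proof}

We call $E\in\overline{\B_n}\cap\overline{\B_{n'}}$ \emph{exceptional} for the pair $n\ne n'$ if $v_nv_{n'}=0$ or $v_n=v_{n'}$. There are finitely many such energies, and $q_n\not\equiv\pm q_{n'}$ at each of them.

\medskip\noindent\textit{Landscape.}
Since $\alpha>2$, the series
\begin{equation}
f(x)=\sqrt{2/\zeta(\alpha)}\sum_{k\ge1}k^{-\alpha/2}\cos(2\pi kx+\phi_k)
\end{equation}
converges absolutely, and $\epsilon_{ij}-\delta f(i/L)\to0$ uniformly. The local kinetic energy is $E(x)=\mu_0-\delta f(x)$.

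A \emph{route} with $d$ switches consists of points $0=x_0<\dots<x_{d+1}=1$ and subbands $n_0,\dots,n_d$ such that $n_r$ is open on all of $[x_r,x_{r+1}]$. The \emph{switching number} $m$ is the least possible $d$, and $m=\infty$ if there is no route. The number of subbands open on all of $[0,1]$ is $\nu$.

\begin{lemma}\label{land}
Almost surely $E(x)$ is regular, meaning that it is constant on no interval and that neither $E(0)=E(1)$ nor any local extreme value is a band edge. A regular landscape has the following properties.

(i) A subband that is not open everywhere is closed somewhere.

(ii) If $m=\infty$, all subbands are closed at some common point.

(iii) If $1\le m<\infty$, there is $c>0$ with this property. Whenever at most $m$ intervals, each labelled by a subband, cover $[0,1]$, one of them contains a stretch of length $c$ on which $E$ is at distance at least $c$ from the band of its label.

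These properties and the values of $m$ and $\nu$ persist under small uniform changes of $E$.
\end{lemma}
\begin{proof}
Let $Z$ be the maximum of $f$ on a closed interval with rational ends, possibly a point. It is Lipschitz in $(\phi_1,\phi_2)$, so its gradient vanishes almost everywhere on each level set. Where the gradient exists, it equals that of $f(x^*)$ for a maximizer $x^*$. It can vanish only if $\sin(2\pi x^*+\phi_1)=\sin(4\pi x^*+\phi_2)=0$, which forces $\phi_2-2\phi_1\in\pi\mathbb Z$. So $Z$ takes any given value with probability zero, and the same holds for minima. For rational $0<x'-x<1$, the difference $f(x')-f(x)$ is a nonconstant sinusoid in $\phi_1$ and is almost surely nonzero. This proves regularity.

A regular $E$ that stays in $\overline{\B_n}$ cannot touch an edge, which gives (i). By Lemma \ref{bands}(i) the same applies to $\bigcup_n\overline{\B_n}$. If $E$ stays in this union, compactness therefore gives a route. This is (ii).

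For (iii), consider $\sum_r\int_{I_r}{\rm dist}(E(x),\B_{n_r})\,\rmd x$ for a labelled cover $I_r$. If it vanished, we could trim the cover to a route through the closures $\overline{\B_n}$ with fewer than $m$ switches. By regularity, edges could be touched only at switching points. At each such point one of the two subbands is open by Lemma \ref{bands}(i), so a small move of the point gives a true route. This contradicts the definition of $m$. By compactness the sum is bounded below over all covers, and uniform continuity of $E$ gives (iii). Persistence follows because routes and (i)--(iii) are all stable under small changes.
\end{proof}

\noindent\textit{Contacts.}
The QW contacts add a self-energy $\Sigma$ to columns $1$ and $L$. All their channels propagate at the Fermi energy, so $\Gamma=\rmi(\Sigma-\Sigma^\dag)$ is positive definite. In units of $2e^2/h$ the conductance is \cite{Caroli}
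\[
G={\rm tr}(\Gamma\G_{1L}\Gamma\G_{1L}^\dag),\qquad \G=(H+\Sigma_1+\Sigma_L)^{-1},
\]
where subscripts on $\G$ label columns. Let $R=H^{-1}$, and let $\partial$ denote restriction to the two end columns. Attaching one contact after the other gives
\begin{equation}\label{fact}
\G_{1L}=(1+R_{11}\Sigma)^{-1}R_{1L}(1+\Sigma R')^{-1},
\end{equation}
with $R'=R_{LL}-R_{L1}(\Sigma^{-1}+R_{11})^{-1}R_{1L}$. All these inverses are bounded, because ${\rm Im}\,\Sigma^{-1}>0$, ${\rm Im}\,R_{11}=0$ and ${\rm Im}\,R'\ge0$. Hence
\begin{equation}\label{GR}
c(1+\|R_\partial\|)^{-6}\|R_{1L}\|^2\le G\le C\|R_{1L}\|^2 .
\end{equation}
Also $\G_\partial=\Sigma^{-1}-\Sigma^{-1}(\Sigma^{-1}+R_\partial)^{-1}\Sigma^{-1}$ is bounded and Lipschitz in $R_\partial$, and so is $G$. Finally, replacing $\Sigma$ by another $\tilde\Sigma$ with $\tilde\Gamma>0$ at the left end multiplies $\G_{1L}$ by $1-\tilde\G_{11}(\tilde\Sigma-\Sigma)$. The right end is similar. A change of contacts thus changes $G$ only by a bounded factor.

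\section{Analytical results and discussion}
\subsection{Scaling of the conductance with the length}
\begin{theorem}
There is an almost surely positive $c$, depending on the landscape but not on $L$, such that for every $\varepsilon>0$ the following holds with probability tending to one as $L\to\infty$.

(a) If $m=0$, then $c\le G\le\nu+\varepsilon$.

(b) If $1\le m<\infty$, then
\begin{equation}
L^{-m(\alpha-2)-\varepsilon}\le G\le L^{-m\min(\alpha-2,1)+\varepsilon}.
\end{equation}

(c) If $m=\infty$, then $G\le\rme^{-cL}$.
\end{theorem}
For $2<\alpha\le3$ the two exponents in (b) agree, so $-\ln G/\ln L\to m(\alpha-2)$ in probability on the event $m<\infty$. This range includes the value $\alpha=2.5$ used in most of Ref.~\cite{Zhang}. The theorem is proved in sections \ref{s3}--\ref{s6}.

\subsection{Dependence on the disorder strength and on the energy shift}
At the neutral point $\mu_0=0$, the landscape has zero mean and so passes through $E=0$, where only a gapless subband is open. Semiconducting ribbons therefore always have $m=\infty$. For a metallic ribbon with $M\ge4$, every band contains $E=\pm1$, so the bands together cover $|E|<1+t_1$. The phases are then
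\begin{center}
\begin{tabular}{lll}
$\delta\max|f|<2$ & $m=0$, $\nu=1$ & metal,\\
$2<\delta\max|f|<1+t_1$ & $1\le m<\infty$ & power law,\\
$1+t_1<\delta\max|f|$ & $m=\infty$ & exponential decay.
\end{tabular}
\end{center}
Each landscape thus has two critical disorder strengths. The lower one is independent of the width. Their ratio is $(1+t_1)/2$, about $1.49$ for $M=10$. The power-law phase is absent for $M=1$, where the AGR is a chain.

The quantity $\max|f|$ is random, and $1\le\max|f|\le\sqrt{2/\zeta(\alpha)}\,\zeta(\alpha/2)$. The metal is therefore certain for $\delta<\sqrt{2\zeta(\alpha)}/\zeta(\alpha/2)$, and exponential decay is certain for $\delta>1+t_1$. The power-law phase has positive probability whenever $2<\delta a<1+t_1$ for some $a$ in the support of $\max|f|$.

For example, suppose that $|E|$ reaches $2$ only on one hump, that the hump stays below $1+t_1$, and that $E$ vanishes on both sides of it. The electron must leave the gapless subband and return to it, so $m=2$. At $\alpha=2.5$ this gives $G=L^{-1+o(1)}$. At fixed $m\ge1$ and $\alpha\le3$, stronger correlation makes the decay faster, because it removes the scattering that carries the current.

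For a doped AGR the theorem applies unchanged. Exponential decay occurs exactly when $\max|E|>1+t_1$ or $\min|E|<\min_n|1-t_n|$. Otherwise the ribbon is metallic if the range of $E$ fits into a single band, and it obeys a power law if it does not.

\subsection{Slow and fast components of the disorder}\label{s3}
Fix a regular landscape $E^*$. We prove the theorem on the event $\max|E-E^*|<\rho_*$, with $\rho_*>0$ as small as needed. This suffices, since countably many such balls cover all regular landscapes.

If $1\le m<\infty$, fix an optimal route of $E^*$, so that $n_{r-1}\ne n_r$. Put $\omega_r=q_{n_{r-1}}+q_{n_r}$, evaluated at $E^*(x_r)$. By Lemma \ref{bands}(iii) and regularity, small moves of the $x_r$ achieve the following.
\begin{itemize}
\item $E^*(x_r)$ is not a band edge.
\item $\omega_r\not\equiv0$, and $\omega_r\not\equiv\pm\omega_{r'}$ for $r'\ne r$.
\item $\omega_r$ differs from every other combination $\pm q_n\pm q_{n'}$ of subbands open at $E^*(x_r)$.
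\end{itemize}
Choose $\omega_0>0$ so that every $\omega_r$, and every $q_n\pm q_{n'}$ at an exceptional energy of the pair, is farther than $3\omega_0$ from $2\pi\mathbb Z$.

Mode $k$ has frequency $\omega(k)=8\pi k/L$ per cell. Call it \emph{slow} if $\omega(k)$ is within $\omega_0$ of $2\pi\mathbb Z$, and \emph{fast} otherwise. Write $\epsilon=\epsilon^S+\epsilon^F$ accordingly. The mode $N/2$ is slow, so the two parts are independent given $Z_N$. Fast modes have amplitudes between $cL^{-\alpha/2}$ and $CL^{-\alpha/2}$.

From now on we work on the event that $|\mu_0-\epsilon^S_{ij}-E^*(i/L)|\le2\rho_*$ at all sites. It involves only slow phases, and for large $L$ it contains the event above. We write $X\prec Y$ if, for every $\varepsilon>0$, the probability of $X>L^\varepsilon Y$ on this event tends to zero. Put
\[
\lambda=L^{(1-\alpha)/2},\quad \lambda_1=\max(\lambda,L^{-1}),\quad \eta=L^{1/2}\lambda,\quad \eta_1=L^{1/2}\lambda_1 .
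\]
Both $\eta$ and $\eta_1$ are negative powers of $L$. Hoeffding's inequality \cite{Hoeffding} and a union bound give
\begin{equation}\label{hoef}
\max_l|\epsilon^F_l|\prec\lambda,\qquad \max_l|\epsilon^S_{l+1}-\epsilon^S_l|\prec\lambda_1 .
\end{equation}

In the subband basis write $H=H_0+W+\epsilon^F$. Here $W$ is the off-diagonal part of $\epsilon^S$, and $H_0=\bigoplus_nh_n$. The operator $h_n$ is the clean chain minus the local energy $E_i=\mu-\sum_je^i_n(j)^2\epsilon^S_{ij}$. By (\ref{hoef}) and orthogonality, $\|W\|\prec\lambda_1$ and $\max_i|E_{i+1}-E_i|\prec\lambda_1$. Define
\[
R^0=H_0^{-1}=DUD,\qquad D=(H_0^2+L^{-2})^{-1/4}=\bigoplus_nD_n .
\]
Then $\|D\|\le L^{1/2}$.

Since $H_0$ and $H$ have $N$ eigenvalues, either has one within $L^{-1-\varepsilon}$ of zero with probability at most $CL^{-\varepsilon}/y$ over $\mu$. For a fixed unit vector $g$, the spectral theorem bounds the $\mu$-average of $\|Dg\|^2$ by $C\ln^2L$. Therefore
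\begin{equation}\label{weg}
\|R\|,\ \|R^0\|,\ {\rm tr}\,D^2\prec L,\qquad \|U\|,\ D_n^2(1,1),\ D_n^2(L,L)\prec1 .
\end{equation}

\subsection{Propagation within one subband}
We first treat tunnelling. Suppose that a stretch of $cL$ columns between $i$ and $i'$ has $E^*$ at distance at least $c$ from $\B_n$. After shortening the stretch, $h_n$ agrees on it with an operator on $\mathbb Z$ that has a fixed spectral gap around zero. The inverse of such an operator decays exponentially off the diagonal \cite{Combes}. The columns $i$ and $i'$ of $R^0_n$ solve the homogeneous equation on the stretch, so they are at most $C\|R^0\|\rme^{-c'L}$ at its middle. The identity $[\chi,R^0_n]=R^0_n[h_n,\chi]R^0_n$, with $\chi$ a step at the middle, gives
\begin{equation}\label{tun}
|R^0_n(i,i')|\le C\|R^0\|^2\rme^{-c'L}.
\end{equation}
The same argument applies to $H$ on a stretch where all subbands are closed. With Lemma \ref{land}(ii), (\ref{weg}) and (\ref{GR}), this proves part (c) of the theorem.

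For open subbands we need two seminorms on sequences of length at most $L$:
\[
\N(a)^2=\sup\sum_r\Big|\sum_{i\in I_r}a_i\Big|^2,\qquad [u]^2=\sup\sum_r|u_{i_{r+1}}-u_{i_r}|^2 .
\]
The suprema are over disjoint intervals $I_r$ and over increasing indices $i_r$. Put $\|u\|_V=\max|u|+[u]$, so that $\|uu'\|_V\le C\|u\|_V\|u'\|_V$. Young's inequality \cite{Young} takes the form
\begin{equation}\label{young}
\N(au)\le C\ln L\;\N(a)\,\|u\|_V .
\end{equation}
To check it, bisect an interval $I$ repeatedly. Write $u_i-u_{\min I}$ as a telescoping sum over the left ends of the nested halves that contain $i$. Apply the Cauchy--Schwarz inequality to each of the $O(\ln L)$ generations, and sum the squares over the intervals $I$.

\begin{lemma}\label{avg}
Let $a_i(\mu)$ and $\Theta_i(\mu)$ be analytic in a fixed complex disc around $\mu_0$, with $\Theta_i$ real for real $\mu$. Suppose that $\max|a_i|\prec\lambda_1$ on the disc. Suppose also that ${\rm Re}\,\partial_\mu(\Theta_{i+1}-\Theta_i)$ has one sign and modulus at least $c$ there. Then $\N(a\rme^{\rmi\Theta})\prec\eta_1$.
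\end{lemma}
\begin{proof}
Take the sign positive and fix the slow phases. Bound the density of $\mu$ by $Cy^{-1}\exp[-(\mu-\mu_0)^2/y^2]$ on a fixed real interval inside the disc. Expand $|\sum_{i\in I}a_i\rme^{\rmi\Theta_i}|^2$. In a term with $i>i'$, move the contour to ${\rm Im}\,\mu=y$. The Gaussian grows by a bounded factor, while $|\rme^{\rmi(\Theta_i-\Theta_{i'})}|\le\rme^{-cy(i-i')}$. The vertical sides contribute $O(\rme^{-c/y^2})$, which is less than any power of $L^{-1}$. Terms with $i<i'$ are complex conjugates of these. So the $\mu$-average is at most $C|I|y^{-1}\max|a|^2$.

Every interval is a union of $O(\ln L)$ dyadic intervals. Hence $\N^2$ is at most $C\ln L$ times the sum of these squares over all dyadic $I$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{wkb}
Let subband $n$ be open for $E^*$ on a closed interval $J\subset[0,1]$. The following holds with probability tending to one.

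(i) The transfer matrices of $h_n$ between columns in $J$ are bounded by $C$.

(ii) Every $\psi=D_ng$ with $\|g\|\le1$ has the form
\[
\psi_i=\sum_\pm u_i^\pm\beta_i^\pm\rme^{\pm\rmi\theta_i}\quad\text{on }J,\qquad \|u\|_V\le C\ln L .
\]
Here $\beta^\pm_i$ and $\theta_i$ are analytic in $\mu$ and independent of $g$. The $\beta_i^\pm$ are bounded, and $\partial_\mu(\theta_{i+1}-\theta_i)=\kappa_n'(E_i)+o(1)$. In particular $\max_JD_n^2(i,i)\prec1$.
\end{lemma}
\begin{proof}
Let $\Psi_i=(\psi_i,\psi_{i-1})^T$, and let $T_i(E)$ be the one-step transfer matrix. The two Bloch waves, conjugate to each other and normalized to currents $\pm1$, form a matrix $b_i(E)$. It is analytic in $E$, has period two in $i$, and obeys $T_ib_i=b_{i+1}\rme^{\rmi\kappa_n\sigma_3}$. By the normalization, $b_i(E)^{-1}b_i(E')\in SU(1,1)$ for real energies. The diagonal of $b_i^{-1}\partial_Eb_i$ is therefore $\rmi\gamma_i(E)\sigma_3$ with $\gamma_i$ real. Define $\theta_i$ and $u_i$ by
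\[
\theta_{i+1}-\theta_i=\kappa_n(E_i)+(E_i-E_{i+1})\gamma_{i+1}(E_i),\qquad \Psi_i=b_i(E_i)\rme^{\rmi\theta_i\sigma_3}u_i .
\]
The first row of $b_i(E_i)$ gives $\beta_i^\pm$. Expanding $b_{i+1}(E_{i+1})^{-1}b_{i+1}(E_i)$ to first order, we get
\[
u_{i+1}-u_i=A_iu_i+O(|(h_n\psi)_i|).
\]
Up to errors $\prec\lambda_1^2$, the matrix $A_i$ is off-diagonal with entries $a_i^\pm\rme^{\pm2\rmi\theta_i}$. The $a_i^\pm$ are analytic in $\mu$ and $\prec\lambda_1$. Lemma \ref{avg} gives $\N(A)\prec\eta_1+L\lambda_1^2\le2\eta_1$.

By (\ref{young}) the term $A_iu_i$ can now be absorbed. On any block $Q$ of consecutive columns in $J$,
\begin{equation}\label{block}
\|u\|_{V(Q)}\le C\min_Q|u|+C\sum_Q|h_n\psi| .
\end{equation}
For solutions of $h_n\psi=0$ this gives (i).

For (ii), split $\psi$ by the spectral projections on $s\le D_n^{-2}<2s$, with $s=2^j/L$. There are $O(\ln L)$ pieces, and each obeys $\|\psi_s\|^2\le1/s$ and $\|h_n\psi_s\|^2\le2s$. For one piece, cut $J$ into blocks of length comparable to $1/s$. Then (\ref{block}) gives
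\[
\sum_Q\|u\|^2_{V(Q)}\le Cs\|\psi_s\|^2+Cs^{-1}\|h_n\psi_s\|^2\le C .
\]
An increment of $u$ either lies within a block or is bounded by the maxima on two blocks. In a sum over increasing indices, each block is used at most twice in the second way. So $\|u\|_V\le C$ for each piece. The last claim follows from $D_n^2(i,i)=\sup_g|\psi_i|^2$.
\end{proof}

The next lemma also applies at turning points, where the WKB form fails.

\begin{lemma}\label{mom}
Let $|E_i-E_0|\le\rho$ on $J$, and let $\chi(i/L)$ be a smooth cutoff supported in $J$, with $|\chi|\le1$. For $\psi=D_ng$ with $\|g\|\le1$, extended by zero to $\mathbb Z$, we have $\chi\psi=\psi^0+\psi^1$. Here $\psi^0$ contains only Bloch waves of the clean chain with energies within $3\rho$ of $E_0$. Uniformly in $g$, $\|\psi^0\|\le L^{1/2}$ and $\|\psi^1\|\prec1$.
\end{lemma}
\begin{proof}
Let $K$ be the clean infinite chain minus $E_0$. Let $V_i=E_0-E_i$ on $J$, continued as a constant on either side. Then $(K+V)\chi\psi$ consists of $\chi h_n\psi$, a commutator of norm $O(L^{-1})\|\psi\|$, and end terms proportional to $\psi_1$ and $\psi_L$. Since $\|h_nD_n\|\le C$, (\ref{weg}) gives $\|(K+V)\chi\psi\|\prec1$.

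Take a smooth $0\le F\le1$ that equals one on $[-2\rho,2\rho]$ and vanishes outside $[-3\rho,3\rho]$. Put $\psi^0=F(K)\chi\psi$. Writing $F$ as a Fourier integral gives $\|[V,F(K)]\|\le C\|[V,K]\|\prec\lambda_1$. Since $\|K\psi^1\|\ge2\rho\|\psi^1\|$ and $\|V\|\le\rho$,
\[
\rho\|\psi^1\|\le\|(K+V)\psi^1\|\le\|(K+V)\chi\psi\|+\|[V,F(K)]\|\,L^{1/2}\prec1 . \qedhere
\]
\end{proof}

\subsection{Scattering between subbands and upper bounds on the conductance}
\begin{lemma}\label{key}
$\|DWD\|\prec\eta_1$ and $\|D\epsilon^FD\|\prec\eta$.
\end{lemma}
\begin{proof}
Cover $[0,1]$ by finitely many intervals $J$, each with an energy $E_0$ and a radius $\rho$ as in Lemma \ref{mom}. By compactness, $\rho$ may be as small as we like depending on $E_0$. Take a smooth partition $\sum\chi^2=1$ subordinate to the cover.

Let $w_i$ be the $(n,n')$ entry of $W$ or of $\epsilon^F$ in column $i$. It is enough to bound $\langle\chi\psi,w\chi\psi'\rangle$ for $\psi=D_ng$ and $\psi'=D_{n'}g'$, uniformly in unit vectors $g,g'$. For $W$ we have $n\neq n'$. There are three cases.

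\textit{Case 1: momentum forbids the transition.} The basis $e_n^i$ has the period of a cell. So a slow $w$ changes the cell momentum by at most $\omega_0$, and a fast $w$ changes it by more than $\omega_0$. For small $\rho$ it follows that $\langle\psi^0,w\psi'^0\rangle=0$ in each of these situations:
\begin{itemize}
\item one of the subbands is closed at $E_0$;
\item $w$ is slow and $E_0$ is exceptional for the pair;
\item $w$ is fast and $E_0$ is an edge of both subbands.
\end{itemize}
By Lemma \ref{mom} the remaining terms are $\prec L^{1/2}\max|w|$, as required.

\textit{Case 2: $w$ is slow, both subbands are open, and $v_n\ne v_{n'}$ at $E_0$.} Insert Lemma \ref{wkb}(ii) for both vectors. This gives four sums of the form $\sum_i\bar u_iu_i'a_i\rme^{\rmi(\pm\theta_i\pm\theta_i')}$, with $a_i$ analytic in $\mu$ and $\prec\lambda_1$. The $\mu$-derivative of the phase increment is close to $\pm1/v_n\pm1/v_{n'}\ne0$. Lemma \ref{avg} and (\ref{young}) bound each sum by $\prec\eta_1$.

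\textit{Case 3: $w$ is fast and one subband, say $n'$, is open at $E_0$.} Average over the fast phases, on which $D$ does not depend. Parseval's identity on $\mathbb Z_N$ bounds the mean of $|\sum_iz_iw_i|^2$ by $C\lambda^2\sum_i|z_i|^2$, for any coefficients $z_i$. Hence the mean of the squared Hilbert--Schmidt norm $\|D_n\chi^2wD_{n'}\|_{\rm HS}^2$ is at most
\[
C\lambda^2\sum_{i\in J}D_n^2(i,i)D_{n'}^2(i,i)\prec\lambda^2\,{\rm tr}\,D^2\prec\eta^2 ,
\]
by Lemma \ref{wkb} and (\ref{weg}). Markov's inequality finishes this case. The three cases are exhaustive.
\end{proof}

Put $X=D(W+\epsilon^F)D$. By Lemma \ref{key} and (\ref{weg}), the Born series
\begin{equation}\label{born}
R=\sum_{d\ge0}D(-UX)^dUD
\end{equation}
converges with probability tending to one. On the end columns, the terms of order at least $d$ sum to $\prec\eta_1^d$. In particular
\begin{equation}\label{ends}
\|R_\partial\|\prec1,\qquad \|R_\partial-R^0_\partial\|\prec\eta_1 .
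\end{equation}

\textit{Proof of part (a).} By (\ref{ends}), $G=G^0+o(1)$, where $G^0$ is the conductance of $H_0$ with the same contacts. The matrix $R^0_{1L}$ is diagonal. By Lemma \ref{land}(i) and (\ref{tun}), all but $\nu$ of its entries are exponentially small. By (\ref{fact}), all but $\nu$ transmission eigenvalues are then exponentially small. The others are at most one, so $G^0\le\nu+o(1)$.

For the lower bound we may change the contacts to $\Sigma=-\rmi$, which decouples the subbands. The transmission amplitude of a single chain is at least a constant over the norm of its transfer matrix. For a subband open everywhere, this norm is bounded by Lemma \ref{wkb}(i). So $G^0\ge c$.

\textit{Proof of the upper bound in (b).} A term of order $d<m$ in the block $R_{1L}$ is a sum of $O(L^d)$ products of $d+1\le m$ propagators $R^0_n$, with bounded coefficients. The intervals spanned by these propagators cover the ribbon. By Lemma \ref{land}(iii) and (\ref{tun}), each product is exponentially small. Hence $\|R_{1L}\|\prec\eta_1^m$. Since $\eta_1^2=L^{-\min(\alpha-2,1)}$, (\ref{GR}) gives the claim.

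\subsection{Lower bound on the conductance in the power-law phase}\label{s6}
It remains to exclude destructive interference at order $m$. As in (\ref{born}), we have $R^S=(H_0+W)^{-1}=DU^SD$ with $\|U^S-U\|\prec\eta_1$. Let $\langle{\rm in}|$ denote subband $n_0$ in column $1$, and $|{\rm out}\rangle$ subband $n_m$ in column $L$. Expanding in $\epsilon^F$ alone gives
\begin{equation}\label{Y}
|\langle{\rm in}|R|{\rm out}\rangle-Y|\prec\eta^{m+1},\qquad Y=\sum_{d=0}^m\langle{\rm in}|R^S(-\epsilon^FR^S)^d|{\rm out}\rangle .
\end{equation}
Given $\mu$ and the slow phases, $Y$ is a real polynomial of degree at most $m$ in $\epsilon^F$. We show that $|Y|\ge L^{-\varepsilon}\eta^m$ with probability tending to one, for every $\varepsilon>0$.

\medskip\noindent\textit{Step 1: reduction to a multilinear form.}
Choose disjoint symmetric neighbourhoods $\Omega_r$ of $\pm\omega_r$ that contain only fast frequencies. Let $\mathcal V_r$ be the space of real potentials spanned by the sines and cosines of the modes with $\omega(k)\in\Omega_r$. Let $\xi_r$ be the difference of two independent copies of the component of $\epsilon^F$ in $\mathcal V_r$.

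Evaluate $Y$ on the $2^m$ choices of copies, with all other phases fixed. The alternating sum removes every term that misses one of the $m$ components. It equals $\pm\Lambda(\xi_1,\dots,\xi_m)$, where
\[
\Lambda(g_1,\dots,g_m)=\sum_{\pi}\langle{\rm in}|R^Sg_{\pi(1)}R^S\cdots g_{\pi(m)}R^S|{\rm out}\rangle
\]
and $\pi$ runs over permutations. By $m$ uses of the Cauchy--Schwarz inequality, all $2^m$ values satisfy $|Y|\le z$ with probability at least $P(|Y|\le z)^{2^m}$ \cite{Costello}. Thus
\begin{equation}\label{dec}
P(|Y|\le z)^{2^m}\le P\big(|\Lambda(\xi_1,\dots,\xi_m)|\le2^mz\big).
\end{equation}

\noindent\textit{Step 2: the form is rarely much smaller than its norm.}
Let $\ell$ be a nonzero real linear functional on $\mathcal V_r$. The characteristic function of $\ell(\xi_r)$ is $\prod_kJ_0(tz_k)^2$, with $\sum_kz_k^2\ge c\lambda^2\|\ell\|^2$. The Bessel function obeys $J_0(t)^2\le(1+ct^2)^{-1/2}$, so the product is at most $(1+ct^2\lambda^2\|\ell\|^2)^{-1/2}$. Esseen's inequality \cite{Esseen} bounds the probability of an interval of length $z$ by $Cz$ times the integral of the modulus of the characteristic function over $|t|\le1/z$. For $\tau\le1/2$ it gives
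\[
P(|\ell(\xi_r)|\le\tau\lambda\|\ell\|)\le C\tau\ln(1/\tau).
\]

Now take a finite family $\ell_a$. If $\sum_a\ell_a(\xi_r)^2<\frac12\tau^2\lambda^2\sum_a\|\ell_a\|^2$, then the members with $|\ell_a(\xi_r)|\le\tau\lambda\|\ell_a\|$ carry at least half of the weight $\sum_a\|\ell_a\|^2$. By Markov's inequality this has probability at most $2C\tau\ln(1/\tau)$. Insert $\xi_1,\dots,\xi_m$ into $\Lambda$ one at a time, with the remaining arguments running over orthonormal bases. We obtain
\begin{equation}\label{small}
|\Lambda(\xi_1,\dots,\xi_m)|\ge(\tau\lambda/2)^m\|\Lambda\|_{\rm HS},
\end{equation}
except with probability $O(\tau\ln(1/\tau))$.

\medskip\noindent\textit{Step 3: $\|\Lambda\|_{\rm HS}^2\ge cL^m$ with probability tending to one.}
We test $\Lambda$ on wave packets at the edge of the ribbon. Choose a rapidly decreasing sequence $g_r(b)$ whose transform $\hat g_r(\omega)=\sum_bg_r(b)\rme^{\rmi\omega b}$ is smooth, supported in $\Omega_r$, and at most one in modulus. We require $\hat g_r=1$ near $\omega_r$, and $\hat g_r=0$ near the other combinations $\pm q_n\pm q_{n'}$ at $E^*(x_r)$.

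Let $g_r^p$ be the potential that equals $g_r(b-p)$, periodized over the ribbon, on the atoms $(4b+1,1)$ and vanishes elsewhere. It lies in the complexification of $\mathcal V_r$. The Gram matrix of these translates has eigenvalues $|\hat g_r|^2\le1$, so
\[
\|\Lambda\|_{\rm HS}^2\ge\sum_{p_1,\dots,p_m}|\Lambda(g_1^{p_1},\dots,g_m^{p_m})|^2 .
\]
It suffices to bound each term below by $c$ when every $4p_r/L$ lies in a small fixed window around $x_r$. All estimates below are uniform over these windows. We may cut each packet off at distance $L^{\varepsilon'}$, for a small $\varepsilon'>0$, with an error below any power of $L^{-1}$.

Near $x_r$ every subband is open or closed. Lemmas \ref{wkb} and \ref{mom} therefore give $D_n^2(i,i)\prec1$ there, and hence $\|Dg_r^{p_r}D\|\prec1$. So we may replace $R^S$ by $R^0$ at a cost $\prec\eta_1$. Also $|R_n^0(i,i')|\prec1$ for columns in the windows or at the ends.

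A permutation other than the identity contains a backward step. Its forward steps number at most $m$ and cover the ribbon. It is therefore exponentially small, by Lemma \ref{land}(iii) and (\ref{tun}). In the identity term, any propagator whose subband is closed at one of its two packets is also exponentially small.

Each remaining propagator has the form $R^0_n(i,i')=\varphi_i\varphi'_{i'}/\mathcal W$ for $i<i'$. Here $\varphi$ and $\varphi'$ are the real solutions that obey the left and right boundary conditions, and $\mathcal W$ is their Wronskian. Across a packet, $E_i$ varies by $\prec\lambda_1L^{\varepsilon'}$. So, with a relative error $\prec\lambda_1L^{2\varepsilon'}$,
\[
\varphi_{4b+1}=z\rme^{\rmi q_n(b-p)}+\bar z\rme^{-\rmi q_n(b-p)} ,
\]
where $q_n$ is taken at the local energy of cell $p$. A current-carrying Bloch wave has no zeros, so $|z|$ is comparable to the length of $(\varphi_{4p+1},\varphi_{4p})$. The same holds for $\varphi'$.

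The sum over packet $r$, entered in subband $n$ and left in subband $n'$, now produces the factor $e_n^1(1)e_{n'}^1(1)\,\hat g_r(\pm q_n\pm q_{n'})$. This is nonzero only for the combination $q_{n_{r-1}}+q_{n_r}$. Starting from $n_0$, exactly one sequence of subbands and signs survives, namely the chosen route. Up to an error $o(1)$, the value of $\Lambda$ is a nonzero constant times one factor for each of the $m+1$ links of the route.

The factor of link $r$ is comparable in modulus to $|\Phi|\,|\Phi'|/|\mathcal W|$. Here $\Phi$ is the pair of consecutive values of $\varphi$ at the left end of the link, and $\Phi'$ is that of $\varphi'$ at the right end. This also holds for the first and last links, because $\varphi_0=0$ and $\varphi'_{L+1}=0$. Subband $n_r$ is open along the link, so its transfer matrix there is bounded by Lemma \ref{wkb}(i). Evaluating the Wronskian at the left end gives $|\mathcal W|\le C|\Phi||\Phi'|$. Each factor is thus at least $c$, which completes Step 3.

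\medskip
The bound of Step 3 depends only on $\mu$ and the slow phases. Take $\tau$ to be a small negative power of $L$ in (\ref{small}), and use (\ref{dec}) and $\lambda L^{1/2}=\eta$. This gives $|Y|\ge L^{-\varepsilon}\eta^m$ with probability tending to one. For small $\varepsilon$ the remainder in (\ref{Y}) is negligible. Since $\eta^2=L^{2-\alpha}$, (\ref{GR}) and (\ref{ends}) give the lower bound in (b). The theorem is proved.

\section{Summary}
An AGR with long-range correlated disorder and $\alpha>2$ has three transport phases, selected by the switching number $m$ of its landscape. The metal and the exponential insulator found numerically in Ref.~\cite{Zhang} correspond to $m=0$ and $m=\infty$. Between them the current is carried by $m$ changes of subband, and $G=L^{-m(\alpha-2)+o(1)}$ for $2<\alpha\le3$. For a neutral metallic ribbon the two boundaries are $\delta\max|f|=2$ and $\delta\max|f|=1+2\cos[\pi/(2M+1)]$.

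The results are asymptotic in $L$ at fixed width. They cover all but a vanishing fraction of a shrinking window of gate voltages, and are not proved for one prescribed voltage. In the metal we bound $G$ but do not compute its limiting law. For $\alpha>3$ the phase boundaries are exact, while the decay exponent is only shown to lie between $m$ and $m(\alpha-2)$. The range $\alpha\le2$ is not treated.

\end{document}
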